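\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{prf}{\par\medskip\noindent{\bfseries Proof. }}{\hspace*{\fill}$\Box$\par\medskip}
\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand{\Seg}{\mathbf{Seg}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Comp}{\mathbf{Comp}}
\newcommand{\Culf}{\mathbf{Culf}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}{\underline}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Sp}{Sp}
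\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Weak $n$-categories: many-to-many foundations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Opetopes are the shapes of cells with many inputs and one output. For cells with arbitrary inputs and outputs the strict theory has no category of shapes, since computads do not form a presheaf category. We show that the weak theory has one. For every $n\le\omega$, the computads for $(\infty,n)$-categories are the presheaves of spaces on a direct $\infty$-category of shapes. We identify them with the free $(\infty,n)$-categories and the functors that lift factorisations uniquely, and we show that flagged $(\infty,n)$-categories are the algebras for a polynomial monad on them. Braid groups occur as symmetry groups of shapes. The many-to-one shapes have no symmetries and are exactly the opetopes.
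\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A theory of weak $n$-categories begins with a choice of shapes for its cells. Baez and Dolan \cite{bd} chose the opetopes, and Hermida, Makkai and Power \cite{hmp} the multitopes. In both cases a cell has a pasting diagram as its source and a single cell as its target. Cheng \cite{che1} proved that the two families of shapes agree, provided that the symmetries which appear at each stage of the construction are kept as isomorphisms. Her comparison works because these symmetries act freely. The subject of this paper is what happens when the target too is allowed to be a pasting diagram.

The data presenting such cells are the computads, or polygraphs, of Street \cite{str} and Burroni \cite{bur}. To have a theory of shapes for a class of computads is to exhibit it as a presheaf category. For strict $n$-categories this can be done in dimension $2$ \cite{cj}, for many-to-one computads, where the shapes are the opetopes \cite{hmz,ht}, and for computads with no identities as sources or targets \cite{hen}. It cannot be done in general. Makkai and Zawadowski \cite{mz} showed that the category of $3$-computads is not even cartesian closed, and Cheng \cite{che3} gave a direct proof. The obstruction is the Eckmann--Hilton argument.

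The hope that weakening removes this obstruction goes back at least to Batanin \cite{bat}. It is realised for the algebraic weak $\omega$-categories of Batanin and Leinster by a theorem of Dean, Finster, Markakis, Reutter and Vicary \cite{dfmrv}. There a shape records every coherence cell used in forming its boundary, so two bracketings of one composite give different shapes. We ask instead for the shapes that belong to the homotopy theory of $(\infty,n)$-categories itself. The free objects of that theory are hard to compute, and the pasting theorems of Campion \cite{cam} and Chanavat \cite{cha} describe them for classes of computads where they turn out to be strict. Our main result applies to all computads:
\[\Comp\ \simeq\ \Psh(\PP).\]
Here $\Comp$ is the $\infty$-category of computads for $(\infty,n)$-categories, $n\le\omega$, and $\PP$ is an $\infty$-category of shapes. In particular $\Comp$ is an $\infty$-topos. The statement is a natural one to expect, but we know of no earlier proof.

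We begin in Section~\ref{over} with an informal account of the problem and of the method.

In Section~\ref{culf} we study functors that lift factorisations uniquely, called culf functors. We prove that they satisfy descent along all colimits.

In Section~\ref{comp} we define computads and the free $(\infty,n)$-category $FC$ on a computad $C$. Descent gives an equivalence
\[\Comp_{/C}\ \simeq\ \Culf(FC),\]
from which we deduce the main result (Theorem~\ref{main}). We then show that the generators can be recovered from $FC$, so that $\Comp$ is the $\infty$-category of free $(\infty,n)$-categories and culf functors (Theorem~\ref{intrinsic}). Finally we show that flagged $(\infty,n)$-categories are the algebras for a polynomial monad on $\Comp$ (Theorem~\ref{monad}).

In Section~\ref{shapes} we examine the shapes. Each is a homotopy disc with a homotopy sphere as its boundary. Configuration spaces occur among the spaces of shapes, so the symmetries cannot be discarded. We end by showing that the many-to-one shapes form an ordinary category, the category of opetopes (Theorem~\ref{opetopes}).

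Several ideas come from earlier work. The passage from preservation of connected limits to presheaves is the gluing argument of Carboni and Johnstone \cite{cj}. Guetta \cite{gue} proved that a strict $\omega$-category with a discrete Conduch\'e functor to a free one is free. Culf maps of simplicial spaces are studied in \cite{gkt,hk}, and Barkan and Steinebrunner \cite{bs} use the analogous maps to characterise free commutative monoids in spaces. Our descent theorem can be read as saying that culf functors are classified by the iterated spans of \cite{hau}. In the strict theory, uniqueness of generators is due to Makkai \cite{mak} and monadicity to M\'etayer \cite{met}. The computads that represent pasting diagrams are the analogues of Henry's polyplexes \cite{hen}.

\subsubsection*{Terminology}

\begin{enumerate}
\item Limits, colimits and presheaves are meant in the $\infty$-categorical sense \cite{htt}. We write $\Spc$ for spaces and $\Psh(-)$ for presheaves of spaces. A space is \emph{discrete} if it is equivalent to a set.
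\item A monomorphism of spaces is the inclusion of a union of components. When we say that a cell is an identity, a composite or a generator, we mean that it lies in the same component as one.
\item We say \emph{strict computad} for the classical notion.
\item We fix $1\le n\le\omega$. All cells have finite dimension at most $n$.
\end{enumerate}

\section{Overview}\label{over}

This section is informal, and nothing later depends on it.

\subsection{What is a shape?}

A computad has generators in each dimension, and the source and target of a $k$-generator are parallel composites of lower generators. There is a terminal computad $\one$, with exactly one generator for each possible boundary. Mapping to $\one$ forgets the labels of a cell and leaves its shape. Thus the $(k+1)$-shapes are the parallel pairs of composites of shapes of dimension at most $k$. As in the slice construction of \cite{bd,che1}, the operations at one stage supply the objects of the next.

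Computads are presheaves on the shapes if labelling a composite amounts to labelling its parts, subject to matching conditions. In categorical terms, the functor that takes a computad to its $k$-cells should preserve connected limits.

\subsection{Why does the strict theory fail?}

Take one object and a set $Z$ of $2$-generators from its identity to itself. In a strict $2$-category these commute, so the composites of two generators form the set $Z^2/\Sigma_2$. This functor of $Z$ does not preserve pullbacks. A composite $\gamma\circ\gamma$ has two places to be labelled, but they cannot be told apart. The action of $\Sigma_2$ is not free, and passing to the quotient loses information.

\subsection{Why does the weak theory succeed?}

In the weak theory the generators commute only up to a braiding, and the composites of two generators form the space
\[\Conf_2(\mathbb R^2)\times_{\Sigma_2}Z^2 .\]
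The action is free again, and the functor preserves pullbacks. The price is that the shape of $\gamma\circ\gamma$ is a point of a circle, so that we must allow spaces of shapes and of generators.

We have no such formula in general, and the proof does not use one. Suppose that $E\to B$ lifts factorisations uniquely. Each cell of $B$ has a space of lifts, and the lifts of a composite are the composable lifts of its factors. So $E$ behaves like a functor from $B$ to spans of spaces. If $B$ is free, such a functor can be prescribed on generators, and a prescription is exactly a computad over that of $B$. Computads are therefore defined inside a slice category by a lifting property, and this accounts for their limits.

\subsection{What is not done here?}

The spaces of shapes are defined by induction, and we compute only the many-to-one part and some other components. We do not give a combinatorial description of them all.

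\section{The theory of culf functors}\label{culf}

\subsection{Segal spaces}

Let $\GG$ be the category of globes. We write $G_k$ for the representable globular set and $\partial G_k$ for its boundary. A \emph{globular space} is an object of $\Psh(\GG)$.

Let $\Theta=\Theta_n$ be Joyal's category, the full subcategory of strict $n$-categories on those freely generated by pasting schemes. It is an iterated wreath product, $\Theta_k=\Delta\wr\Theta_{k-1}$ \cite{ber2}. An object $T$ is generated by a globular set $\ul T$, whose cells we call the \emph{globes} of $T$, and there is a canonical decomposition
\begin{equation}\label{sum}
\ul T=G_{i_1}\amalg_{G_{j_1}}G_{i_2}\amalg_{G_{j_2}}\cdots\amalg_{G_{j_{r-1}}}G_{i_r}.
\end{equation}
We write $D_k$ for the object generated by $G_k$. A map of $\Theta$ is \emph{inert} if it comes from a map of globular sets; such a map is injective. We use the following standard facts (see \cite{ber,bmw} and \cite[Chapter~8]{lei}).

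\begin{description}
\item[(T1)] The inert maps are the right class of a factorisation system, whose left class consists of the \emph{active} maps. We write $S\to\im f\to T$ for the factorisation of $f$. If $T$ has dimension at most $k$, there is a unique active map $D_k\to T$, which picks out the composite of $T$. There is also one active map $T\to D_k$ for each $k$-globe of $T$; it sends that globe to the top cell and the other $k$-globes to identities.
\item[(T2)] For $f:S\to T$, the globular set of $\im f$ is the iterated pushout of the globular sets of the $\im(f|_D)$, where $D$ runs through the terms of the decomposition (\ref{sum}) of $S$.
\end{description}
These are pushouts along monomorphisms, so they remain pushouts in $\Psh(\GG)$.

The \emph{spine} $\Sp T\subset T$ is the union of the globes of $T$. It is the iterated pushout (\ref{sum}) formed in $\Psh(\Theta)$. A presheaf $X$ is a \emph{Segal space} if it is local for the spine inclusions. Writing $U$ for restriction to $\GG$, this says that $X(T)\simeq\Map(\ul T,UX)$. We write $\Seg$ for the $\infty$-category of Segal spaces, $L$ for the reflection onto it, and call the maps inverted by $L$ \emph{Segal equivalences}. Segal spaces are the flagged $(\infty,n)$-categories of \cite{af}, and the set-valued ones are the strict $n$-categories \cite{ber}.

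The functor $U:\Seg\to\Psh(\GG)$ is conservative and has a left adjoint $K\mapsto\fr K$, with $\fr{\ul T}=T$. We put
\[\partial D_k=\fr{\partial G_k},\qquad X_k=X(D_k),\qquad \Par_kX=\Map(\partial D_k,X).\]
So $\Par_kX$ is the space of parallel pairs of $(k-1)$-cells, and $\Par_0X$ is a point. For $j<k$ there are \emph{identity maps} $X_j\to X_k$, whose values we call \emph{$j$-identities}, and compositions $\circ_j$ of $k$-cells along a $j$-cell.

A Segal space is \emph{complete} if for each $k<n$ the map $X_k\to X_{k+1}$ is an equivalence onto the space of invertible cells. The complete ones form a reflective subcategory $\Cat_n$, the $\infty$-category of $(\infty,n)$-categories \cite{rez}. For $n=\omega$ this is the inductive version of the theory.

Let $\tau_k:\Theta\to\Theta_k$ be the truncation, left adjoint to the inclusion. Precomposition with $\tau_k$ preserves the Segal condition, so we have one more fact.
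\begin{description}
\item[(T3)] Precomposition with $\tau_k$ is a fully faithful left adjoint to the restriction of Segal spaces to $\Theta_k$. We call the Segal spaces in its image \emph{$k$-dimensional}. They are closed under colimits, and their identity maps $X_k\to X_j$ are equivalences.
\end{description}

\subsection{Culf maps over a pasting scheme}

\begin{definition}
A map $Y\to K$ in $\Psh(\Theta)$ is \emph{culf} if it is right orthogonal to the active maps and to the spine inclusions. We write $\Culf(K)$ for the full subcategory of $\Psh(\Theta)_{/K}$ on the culf maps.
\end{definition}

The name stands for `conservative, with unique lifting of factorisations' \cite{gkt}. Over a Segal space $B$, the second condition just says that the domain $E$ is a Segal space. The first then says that a cell of $E$ over an identity is uniquely an identity, and that a decomposition of the image of a cell lifts uniquely. Being defined by orthogonality, culf maps are stable under pullback, and $\Culf(B)$ is closed under limits in $\Seg_{/B}$.

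\begin{lemma}\label{scheme}
For $T\in\Theta$, the functor
\[\Culf(T)\lra\Psh(\GG)_{/\ul T},\qquad Y\longmapsto H=UY\times_{UT}\ul T,\]
is an equivalence. It commutes with pullback along inert maps, and $\fr H\to Y$ is an equivalence.
\end{lemma}

\begin{prf}
Regard $Y\to T$ as a presheaf on $\Theta_{/T}$. Then $H$ is its restriction to the globes of $T$, and this commutes with pullback along inert maps.

Let $j:\mathcal I\to\Theta_{/T}$ be the full subcategory of inert maps into $T$. By (T1), $\im$ is left adjoint to $j$, has active unit, and inverts active maps. So the presheaves that invert active maps are exactly those of the form $\im^*\bar Y\simeq j_!\bar Y$ with $\bar Y\in\Psh(\mathcal I)$.

Such a presheaf is orthogonal to the spine inclusions when, for every $f:S\to T$, the space $\bar Y(\im f)$ is the iterated pullback of the spaces $\bar Y(\im f|_D)$. For inert $f$ this says that
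\[\bar Y(V)\simeq\Map_{/\ul T}(\ul V,H)\qquad(V\in\mathcal I),\]
that is, $\bar Y$ is the right Kan extension of $H$. By (T2) this case implies the general one. So $Y\mapsto H$ is an equivalence.

If $X$ is a Segal space, the presheaf $V\mapsto X(V)$ on $\mathcal I$ is also right Kan extended from the globes. Hence
\[\Map(Y,X)\simeq\Map(\bar Y,j^*(X\times T))\simeq\Map(H,UX),\]
which is the last claim.
\end{prf}

\subsection{Descent}

\begin{proposition}\label{descent}
Let $B=\colim B_i$ be a colimit in $\Seg$.
\begin{enumerate}
\item Pullback gives an equivalence $\Culf(B)\simeq\lim\Culf(B_i)$.
\item If $E\to B$ is culf, then $E\simeq\colim\,(E\times_BB_i)$ in $\Seg$.
\item If $E_i\to B_i$ is a cartesian transformation with culf components, then $\colim E_i\to B$ is culf and its pullback to $B_i$ is $E_i$.
\end{enumerate}
\end{proposition}

\begin{prf}
(i) The maps to which a culf map must be orthogonal have representable codomains. So a map is culf if and only if all its pullbacks to representables are. By descent in $\Psh(\Theta)$ \cite[6.1.3.9]{htt}, the functor $\Culf$ therefore takes colimits of presheaves to limits. By Lemma~\ref{scheme} and descent in $\Psh(\GG)$,
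\[\Culf(\Sp T)\simeq\lim_D\Culf(D)\simeq\lim_D\Psh(\GG)_{/\ul D}\simeq\Psh(\GG)_{/\ul T}\simeq\Culf(T),\]
where $D$ runs through (\ref{sum}). So $\Culf$ inverts the spine inclusions, and hence all Segal equivalences. Since $B$ is the reflection of the colimit of presheaves, (i) follows.

(ii) Consider the maps $u:K\to K'$ of presheaves such that, for every map $K'\to B$, the map $E\times_Bu$ is a Segal equivalence. Colimits of presheaves are stable under pullback, so this class is closed under pushout, composition and colimits.

It contains the spine inclusions. Indeed, given $T\to B$, write $E\times_BT=\fr H$ by Lemma~\ref{scheme}. Then $E\times_B\Sp T$ is the iterated pushout of the presheaves $\fr{H\times_{\ul T}\ul D}$, and its reflection is
\[\bigl\langle\colim_DH\times_{\ul T}\ul D\bigr\rangle=\fr H.\]
So the class contains every unit $K\to LK$ \cite[5.5.5.7]{htt}. Hence $L(E\times_BK)\simeq E\times_BLK$ for every $K$ over $B$. Now take for $K$ the colimit of the $B_i$ as presheaves.

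(iii) By (i) the $E_i$ are the pullbacks of a culf map $E\to B$, and by (ii) $E$ is their colimit.
\end{prf}

\begin{corollary}\label{glob}
For a globular space $K$, the functor $E\mapsto H=UE\times_{U\fr K}K$ is an equivalence $\Culf(\fr K)\simeq\Psh(\GG)_{/K}$, natural in $K$, and $\fr H\simeq E$.
\end{corollary}

\begin{prf}
The functor is natural in $K$, and both sides take colimits in $K$ to limits. So it is an equivalence by Lemma~\ref{scheme} for globes. By part (ii) of Proposition~\ref{descent}, the map $\fr H\to E$ is the colimit of the corresponding maps over the globes of $K$, and these are equivalences.
\end{prf}

\section{The theory of computads}\label{comp}

\subsection{Computads}

Given a Segal space $A$ and a map of spaces $Z\to\Par_kA$, we write $A[Z]$ for the pushout in $\Seg$ of
\[A\longleftarrow\fr{Z\times\partial G_k}\lra\fr{Z\times G_k}.\]
This is the result of freely attaching a space $Z$ of $k$-cells to $A$.

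\begin{definition}
We define $\infty$-categories $\Comp_k$ and functors $F_k:\Comp_k\to\Seg$ by induction. $\Comp_{-1}$ has one object, which $F_{-1}$ sends to $\emptyset$. For $k\ge0$, $\Comp_k$ is the comma $\infty$-category whose objects $C$ consist of
\begin{enumerate}
\item an object $C^{\le k-1}$ of $\Comp_{k-1}$,
\item a space $C_k$ of \emph{$k$-generators}, and
\item a boundary map $C_k\to\Par_k(F_{k-1}C^{\le k-1})$.
\end{enumerate}
We put $F_kC=(F_{k-1}C^{\le k-1})[C_k]$. For finite $n$ we put $\Comp=\Comp_n$ and $F=F_n$. For $n=\omega$ we put $\Comp=\lim\Comp_k$ and $F=\colim F_k$. An object of $\Comp$ is a \emph{computad}.
\end{definition}

We regard $C^{\le k}$ as a computad with no generators above dimension $k$, and write $F_kC$ for $F(C^{\le k})$. We will see in Corollary~\ref{complete} that the definition is unchanged if all the colimits are formed in $\Cat_n$.

By induction on $k$, colimits of computads exist, are computed on each space of generators, and are preserved by $F$. There is a terminal computad $\one$, whose space of $k$-generators is
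\[P_k=\Par_k(F_{k-1}\one).\]
We call $P_k$ the \emph{space of $k$-shapes}. The \emph{shape} of a generator is its image in $P_k$.

\subsection{Relationship between computads and culf functors}

\begin{lemma}\label{attach}
Let $B=A[Z]$ be obtained by attaching $k$-cells. Given a culf map $A'\to A$ and a map of spaces
\[Z'\lra Z\times_{\Par_kA}\Par_kA',\]
put $B'=A'[Z']$. Then $B'\to B$ is culf, and
\[A'\simeq B'\times_BA,\qquad Z'\simeq B'_k\times_{B_k}Z.\]
Every culf map to $B$ arises in this way.
\end{lemma}

\begin{prf}
Put $K=Z\times\partial G_k$ and $K^+=Z\times G_k$. By Corollary~\ref{glob}, the pullback of $A'$ to $\fr K$ is $\fr H$, where $H=UA'\times_{UA}K$.

Now $K^+$ is $K$ together with a space $Z$ of $k$-cells. So to give a globular space $H^+$ over $K^+$ restricting to $H$ is to give a space $Z'=H^+_k$ with a map to
\[Z\times_{\Map(\partial G_k,K)}\Map(\partial G_k,H)\ \simeq\ Z\times_{\Par_kA}\Par_kA',\]
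and then $H^+$ is the pushout of $H\leftarrow Z'\times\partial G_k\to Z'\times G_k$.

Thus the cartesian families of culf maps over $A\leftarrow\fr K\to\fr{K^+}$ are exactly the spans $A'\leftarrow\fr H\to\fr{H^+}$, and the pushout of such a span is $A'[Z']$. Proposition~\ref{descent} gives all the claims but the formula for $Z'$. That follows because the pullback of $B'$ to $\fr{K^+}$ is $\fr{H^+}$, so that $H^+\simeq UB'\times_{UB}K^+$.
\end{prf}

\begin{proposition}\label{slice}
For every map of computads $C'\to C$, the map $FC'\to FC$ is culf, and for each $k$
\begin{equation}\label{cart}
F_kC'\simeq FC'\times_{FC}F_kC,\qquad C'_k\simeq(FC')_k\times_{(FC)_k}C_k.
\end{equation}
Moreover $F$ gives an equivalence $\Comp_{/C}\simeq\Culf(FC)$.
\end{proposition}

\begin{prf}
We prove this for $\Comp_k$ by induction on $k$. Lemma~\ref{attach} and the inductive hypothesis give everything except full faithfulness.

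Let $C'$ and $C''$ lie over $C$. By the universal property of $F_kC'$, a map $F_kC'\to F_kC''$ over $F_kC$ consists of a map $F_{k-1}C'\to F_kC''$ over $F_kC$ and a map $C'_k\to(F_kC'')_k$ over $(F_kC)_k$, compatible with boundaries. By (\ref{cart}) for $C''$, these data are the same as a map $F_{k-1}C'\to F_{k-1}C''$ over $F_{k-1}C$ and a compatible map $C'_k\to C''_k$ over $C_k$. By induction this is a map $C'\to C''$ over $C$.

For $n=\omega$, apply Proposition~\ref{descent} to the colimit $FC=\colim F_kC$.
\end{prf}

\begin{corollary}\label{limits}
$\Comp$ has all small limits, and $F:\Comp\to\Seg_{/F\one}$ preserves them. In particular $F:\Comp\to\Seg$ preserves weakly contractible limits and monomorphisms. The same holds for each $\Comp_k$.
\end{corollary}

\begin{prf}
$\Comp\simeq\Culf(F\one)$, which is closed under limits in $\Seg_{/F\one}$.
\end{prf}

\subsection{Computads as presheaves}

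For a computad $C$ and a shape $p\in P_k$, write $C(p)$ for the fibre of $C_k\to P_k$ over $p$. This is the space of generators of shape $p$.

\begin{theorem}\label{main}
For each shape $p$, the functor $C\mapsto C(p)$ is corepresented by a computad $y(p)$. If $\PP$ is the full subcategory of $\Comp$ on these computads, the restricted Yoneda embedding is an equivalence
\[\Comp\simeq\Psh(\PP).\]
No map in $\PP$ lowers dimension, and the full subcategory on the $k$-shapes is the $\infty$-groupoid $P_k$.
\end{theorem}

\begin{prf}
Assume the result for $\Comp_{k-1}$, which is therefore presentable, and let $p\in P_k$. Consider the functor $\Comp_{k-1}\to\Spc$ that takes $C$ to the fibre over $p$ of
\[\Par_k(F_{k-1}C)\lra\Par_k(F_{k-1}\one)=P_k .\]
It preserves limits by Corollary~\ref{limits}. It preserves filtered colimits, because $F_{k-1}$ does, filtered colimits of Segal spaces are pointwise, and $\Par_k$ is a finite limit. So it is corepresented by a computad $\partial p$ \cite[5.5.2.7]{htt}, with a universal point of $\Par_k(F\partial p)$.

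Let $y(p)$ be $\partial p$ together with a single $k$-generator having that point as its boundary. For $C\in\Comp_k$ we get
\[\Map(y(p),C)\simeq C_k\times_{\Par_k(F_{k-1}C)}\Map(\partial p,C^{\le k-1})\simeq C(p).\]
The formula persists for $C$ of higher dimension, since a map out of $y(p)$ only involves $C^{\le k}$.

The functors $C\mapsto C(q)$, for $q$ of dimension at most $k$, preserve colimits, since these are computed on generators. They are jointly conservative on $\Comp_k$. So the colimit-preserving functor from presheaves on the $y(q)$ to $\Comp_k$ is fully faithful \cite[5.1.6.10]{htt} and has a conservative right adjoint. Hence it is an equivalence. This completes the induction, and for $n=\omega$ the same argument applies to all shapes at once.

Finally, $y(p)$ has no generators above dimension $k$, and its space of $k$-generators is the point $p$. This gives the last sentence.
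\end{prf}

\subsection{The cells of a free \texorpdfstring{$(\infty,n)$}{(infinity,n)}-category}

\begin{lemma}\label{cells}
Let $C$ be a computad.
\begin{enumerate}
\item Every cell of $FC$ is obtained from generators by forming identities and binary composites.
\item $F_kC\to FC$ is a culf monomorphism, and an equivalence on $j$-cells for $j\le k$.
\item The identity maps of $FC$ are monomorphisms. If the composite of a diagram $T\to FC$ is a $k$-identity, the diagram factors through $T\to\tau_kT$.
\end{enumerate}
\end{lemma}

\begin{prf}
(i) Assume this for $F_{k-1}C$, and consider the components of cells of $F_kC$ that are so obtained. They are closed under identities and composition. They are closed under source and target, since the boundary of a generator comes from $F_{k-1}C$. So the diagrams $T\to F_kC$ whose globes lie in these components form a Segal subobject. It contains the image of $F_{k-1}C$ and the $k$-generators, so its inclusion has a section and is an equivalence. The case $n=\omega$ follows by taking the filtered colimit.

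(ii) The map $C^{\le k}\to C$ is a monomorphism of presheaves on $\PP$. So $F_kC\to FC$ is a culf monomorphism, by Proposition~\ref{slice} and Corollary~\ref{limits}. By (i), it is surjective on components of $j$-cells for $j\le k$.

(iii) By (T3), $F_kC$ is $k$-dimensional. So the identity map $(FC)_k\to(FC)_j$ is the inclusion of $(F_kC)_j$. If the composite of a diagram lies in $F_kC$ then so does the diagram, since the inclusion is culf. It then factors through $\tau_kT$.
\end{prf}

\begin{corollary}\label{complete}
$FC$ is complete. So the colimits defining it are also colimits in $\Cat_n$.
\end{corollary}

\begin{prf}
An invertible $(k+1)$-cell is a factor of a $k$-identity, so it is a $k$-identity by part (iii) of Lemma~\ref{cells}. The map $(FC)_k\to(FC)_{k+1}$ is a monomorphism by the same result.
\end{prf}

\subsection{Recovering the generators}

We call an $(\infty,n)$-category \emph{free} if it is equivalent to some $FC$. We now show that it then determines $C$. In dimension $0$ we have $C_0\simeq(FC)_0$ by Lemma~\ref{cells}, so let $k\ge1$.

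\begin{definition}
A $k$-cell is \emph{indecomposable} if it is not an identity and, whenever it is a composite $a\circ_jb$, one of $a$ and $b$ is a $j$-identity.
\end{definition}

\begin{lemma}\label{indec}
A $k$-cell of $FC$ is indecomposable if and only if it is a generator.
\end{lemma}

\begin{prf}
Let $M$ be the free commutative monoid on $\pi_0C_k$, regarded as a strict $k$-category with one cell in each lower dimension. Sending each generator to its class defines a map $F_kC\to M$. So every $k$-cell $a$ has a \emph{weight} $w(a)\in M$, which is additive under composition and zero on identities. By part (i) of Lemma~\ref{cells}, a cell of weight zero is an identity.

Let $\ell_i(a)\in\mathbb N$ be the total weight of the $i$-dimensional source of $a$, taking $a$ itself for $i=k$. Order the vectors
\[\ell(a)=(\ell_k(a),\dots,\ell_1(a))\]
lexicographically. For $i>j$ the number $\ell_i$ is additive under $\circ_j$, and a cell with $\ell_i=0$ for all $i>j$ is a $j$-identity. So composing $a$ along a $j$-cell with a cell $b$, on either side, strictly increases $\ell$, unless $b$ is a $j$-identity and the composite is $a$.

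Let $c$ be a generator. By part (i) of Lemma~\ref{cells}, any cell $a$ of weight $[c]$ is obtained from $c$ by successive compositions, so $\ell(a)\ge\ell(c)$. If $c$ is a composite of $a$ and $b$ along a $j$-cell, then one of them, say $a$, has weight $[c]$. Then $\ell(c)\le\ell(a)$ forces $b$ to be a $j$-identity. So $c$ is indecomposable.

Conversely, write an indecomposable cell as an iterated composite of generators and identities. Removing $j$-identity factors one at a time leaves a generator.
\end{prf}

This concerns only components. The next result deals with the higher homotopy.

\begin{proposition}\label{mono}
The map $C_k\to(FC)_k$ is a monomorphism.
\end{proposition}

\begin{prf}
By (T3) and Lemma~\ref{cells} we may take $n=k$. Put $X=FC$ and $A=F_{k-1}C$, and let $I\subset X_k$ be the union of the components of generators. Let $Y$ and $Y'$ be obtained from $A$ by attaching $k$-cells indexed by $C_k$ and by $I$ respectively, with the pushouts formed in $\Psh(\Theta)$. We have maps $Y\to Y'\to X$, and $LY\simeq X$. By Lemma~\ref{scheme}, the cells of $D_k$ outside $\partial D_k$ are the active maps, so
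\[Y(S)=A(S)\amalg\bigl(C_k\times\Act(S,D_k)\bigr),\qquad Y'(S)=A(S)\amalg\bigl(I\times\Act(S,D_k)\bigr).\]
We show that $Y\to Y'$ is an equivalence, in four steps.

\medskip\noindent\emph{Step 1: $Y'\to X$ is a monomorphism.} Let $e:S\to D_k$ be active. By (T2), $e^*:X_k\to X(S)$ is an iterated pullback of identity maps, so it is a monomorphism. The images of $A(S)$ and of the various $e^*I$ are disjoint, since they are distinguished by which $k$-globe of $S$, if any, is sent to a non-identity.

\medskip\noindent\emph{Step 2: a diagram $V\to X$ whose composite lies in $I$ belongs to $Y'$.} This is clear if $V$ is a globe. Otherwise cut the decomposition (\ref{sum}) at a place where $j_i$ takes its least value $j$. This writes $V=V_1\amalg_{D_j}V_2$ with $\tau_jV_1=\tau_jV_2=D_j$. By Lemma~\ref{indec} the composite of one part, say $V_2$, is a $j$-identity. By Lemma~\ref{cells} the diagram on $V_2$ factors through $D_j$, so the whole diagram factors through the retraction $V\to V_1$. The composite of $V_1$ lies in $I$, and we conclude by induction on the number of globes.

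\medskip\noindent\emph{Step 3: the dependent product $X''\to X$ of $Y\to Y'$ along $Y'\subset X$ has Segal domain.} Let $\sigma:T\to X$, and put $T'=T\times_XY'\subset T$. We must show that restriction of sections of $Y\to Y'$ from $T'$ to $T'\cap\Sp T$ is an equivalence.

For $K\subset T'$, the space of sections over $K$ is the limit, over the category of cells of $K$, of the fibres of $Y\to Y'$. The fibres over cells sent into $A$ are contractible, and these cells form a sieve. So the limit can be taken over the category $\mathcal U(K)$ of the remaining cells. On this category the fibres are fibres of $C_k\to I$ and all transition maps are equivalences. It is therefore enough that
\[\mathcal U(T'\cap\Sp T)\lra\mathcal U(T')\]
be a weak homotopy equivalence.

Let $\Lambda$ be the set of $k$-globes of $T$ that $\sigma$ sends into $I$. If $f$ lies in $\mathcal U(T')$, then $\sigma f$ and $\sigma|_{\im f}$ have the same composite, which lies in $I$. By Step~2, $\im f$ also lies in $\mathcal U(T')$, and so it contains exactly one globe $\lambda(f)\in\Lambda$. The function $\lambda$ is constant along morphisms, and there are natural maps
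\[f\lra\im f\longleftarrow\lambda(f).\]
So $\Lambda\to\mathcal U(T')$ is a weak homotopy equivalence. If $f$ lies in the spine then so does $\im f$, so the same holds for $\Lambda\to\mathcal U(T'\cap\Sp T)$.

\medskip\noindent\emph{Step 4.} By Step~1, the pullback of $X''$ to $Y'$ is $Y$. By Step~3, the map $Y\to X''$ extends to $LY\simeq X$, and the extension is a section of $X''\to X$. Its restriction to $Y'$ is an inverse to $Y\to Y'$. So $C_k\simeq I$.
\end{prf}

\begin{theorem}\label{intrinsic}
The functor $F$ is an equivalence from $\Comp$ to the subcategory of $\Cat_n$ consisting of the free $(\infty,n)$-categories and the culf functors. Any $(\infty,n)$-category that admits a culf functor to a free one is free.
\end{theorem}

\begin{prf}
A functor $F_kC'\to FC$ is a functor on $F_{k-1}C'$ with a compatible map $C'_k\to(FC)_k$. A map of computads has the same description with $C_k$ in place of $(FC)_k$. By Proposition~\ref{mono} and induction,
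\[\Map(C',C)\lra\Map(FC',FC)\]
is a monomorphism whose image consists of the functors taking generators to generators.

Such functors are culf by Proposition~\ref{slice}. Conversely a culf functor reflects identities and lifts factorisations, so it preserves indecomposable cells, and these are the generators by Lemma~\ref{indec}. The last sentence is part of Proposition~\ref{slice}.
\end{prf}

\subsection{The pasting monad}

The functor $F:\Comp\to\Seg$ has a right adjoint $W$, with $WX(p)=\Map(Fy(p),X)$. Since $Fy(p)$ is $F\partial p$ with one cell attached,
\[(WX)_k\simeq X_k\times_{\Par_kX}\Par_k(FWX).\]
So the counit $FWX\to X$ has the following property, which is stable under pullback.
\begin{description}
\item[(L)] Given a cell of the codomain and a lift of its boundary, the cell has a lift with that boundary.
\end{description}
Following \cite{ch}, we call a monad on a presheaf $\infty$-category \emph{polynomial} if it is accessible, preserves weakly contractible limits, and has cartesian unit and multiplication.

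\begin{theorem}\label{monad}
The monad $WF$ on $\Psh(\PP)$ is polynomial, and its $\infty$-category of algebras is $\Seg$.
\end{theorem}

\begin{prf}
\emph{The monad is polynomial.} It is accessible, and it preserves weakly contractible limits by Corollary~\ref{limits}. For computads $K$ and $C'$ over $C$, Proposition~\ref{slice} gives
\[\Map_{/C}(K,C')\simeq\Map_{/FC}(FK,FC')\simeq\Map_{/WFC}(K,WFC'),\]
so the unit is cartesian. Now let $E\to B$ be culf. Its pullback along $FWB\to B$ is $FC$ for some $C$ over $WB$, and for $K$ over $WB$
\[\Map_{/WB}(K,C)\simeq\Map_{/B}(FK,E)\simeq\Map_{/WB}(K,WE).\]
So $C\simeq WE$, and the counit is cartesian on culf maps. As $F$ takes all maps to culf maps, the multiplication is cartesian.

\medskip\noindent\emph{The adjunction is monadic.} We use the Barr--Beck--Lurie theorem \cite[4.7.3.5]{ha}. The globes are free and their source and target maps preserve generators. So $\fr-$ factors as $F$ after a colimit-preserving functor $\Psh(\GG)\to\Comp$, and $U$ factors through $W$. Hence $W$ is conservative.

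Let $X_\bullet$ be a $W$-split simplicial object. It is $U$-split, and split colimits are preserved by all functors, so its pointwise colimit $X$ is a Segal space. We must show that $Z=\colim WX_\bullet\to WX$ is an equivalence. For a Segal space $B$, consider
\[\theta_B:\ \Phi(B)=\colim\Map(B,X_\bullet)\lra\Map(B,X).\]
By splitness $\Phi(FK)\simeq\Map(K,Z)$. So the source and target of $\theta_{FK}$ both take colimits in $K$ to limits. Also $\theta$ is an equivalence at each $D_k$, and hence at each $\partial D_k$.

We show that $\theta$ is an equivalence at $B=Fy(p)$, by induction on the dimension $k$ of $p$. By induction it is an equivalence at $A=F\partial p$. Let $g:D_k\to B$ be the top generator and $u:\partial D_k\to A$ its boundary. Put $K=WA$. The counit $r:FK\to A$ has a section $i$, given by the unit of $\partial p$. The transpose of $u$ is a map of computads, and gives $v:\partial D_k\to FK$ with $rv\simeq u$. Let $K'$ be the pushout of computads that attaches a globe $h$ to $K$ along $v$. Extend $r$ to $r':FK'\to B$ by sending $h$ to $g$.

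We claim that $g$ lifts along $r'$ to a cell with boundary $iu$. To see this, form the pullbacks
\[E^\partial=FK\times_A\partial D_k\ \lra\ E=FK'\times_BD_k .\]
The map $E^\partial\to\partial D_k$ has property (L), and $iu$ and $v$ give sections $u'$ and $v'$ of it. The cell $h$ of $E$ lies over the top cell of $D_k$ and has boundary $v'$.

Suppose that $v'$ agrees with $u'$ below dimension $j$, where $j<k$. By (L) there are $(j+1)$-cells of $E^\partial$, lying over identities,
\[e^-:u'^-_j\to v'^-_j,\qquad e^+:v'^+_j\to u'^+_j,\]
between the $j$-sources and between the $j$-targets. Then $e^+\circ_jh\circ_je^-$ again lies over the top cell. Its boundary is a section of $E^\partial$ that agrees with $u'$ in dimensions at most $j$. Doing this for $j=0,\dots,k-1$ proves the claim.

By the claim, $A\to B$ is a retract of $FK\to FK'$. The naturality square of $\theta$ at $FK\to FK'$ is cartesian, because $K'$ is a pushout of computads along $\partial D_k\to D_k$ and $\theta$ is an equivalence at both of these. So the square at $A\to B$ is cartesian too, and $\theta_B$ is an equivalence.
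\end{prf}

\section{The theory of shapes}\label{shapes}

\subsection{Pasting diagrams}

Let $b$ be a $k$-cell of $F\one$. The functor taking $C$ to the fibre of $(FC)_k\to(F\one)_k$ over $b$ preserves limits and filtered colimits. So it is corepresented by a computad $[b]$, the \emph{pasting diagram} of $b$. Since $FC\to F\one$ is culf and (\ref{cart}) holds, we have
\begin{equation}\label{rules}
[p]\simeq y(p),\qquad[1_b]\simeq[b],\qquad[a\circ_jb]\simeq[a]\amalg_{[m]}[b],
\end{equation}
where $p$ is a shape and $m$ is the $j$-cell along which $a$ and $b$ are composed. If $p$ has source $s$ and target $t$, with common boundary $q$, then
\begin{equation}\label{bdry}
\partial p\simeq[s]\amalg_{\partial q}[t].
\end{equation}

Write $|X|$ for the colimit of a Segal space $X$ over $\Theta^{\rm op}$. Spines are contractible, so this functor preserves colimits of Segal spaces, and $|\partial D_k|\simeq S^{k-1}$.

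\begin{proposition}
Each $[b]$ is built from representables by finitely many pushouts, and $|F[b]|$ is contractible. For a $k$-shape $p$, the boundary map $S^{k-1}\to|F\partial p|$ is an equivalence. For every computad $C$, the space $|FC|$ is the colimit of $C$ as a presheaf on $\PP$.
\end{proposition}

\begin{prf}
We use induction on dimension. The claim about $\partial p$ follows from (\ref{bdry}). Then $|Fy(p)|$ is a sphere with a disc attached along an equivalence, so it is contractible. The claims about $[b]$ follow from (\ref{rules}) and part (i) of Lemma~\ref{cells}. Finally $C\mapsto|FC|$ preserves colimits and sends representables to a point.
\end{prf}

\subsection{Symmetries}

The spaces $P_0$ and $P_1$ are points. The space $P_2$ is $\mathbb N\times\mathbb N$, recording the lengths of the source and target. After this the spaces of shapes are no longer discrete. Write $B_m(\mathbb R^k)=\Conf_m(\mathbb R^k)/\Sigma_m$.

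\begin{proposition}
For $1\le k<n$ and all $m,l\ge0$, the space $P_{k+1}$ has a component equivalent to $B_m(\mathbb R^k)\times B_l(\mathbb R^k)$.
\end{proposition}

\begin{prf}
Let $C$ have one $0$-generator, one $k$-generator and no others. Then $C\to\one$ is a monomorphism, so $\Par_{k+1}(FC)$ is a union of components of $P_{k+1}$. The $k$-dimensional Segal spaces with a contractible space of cells in each dimension below $k$ are equivalent to $E_k$-algebras, by taking the space of $k$-cells \cite{bar}. By Lemma~\ref{cells}, $FC$ is one of these, and by its universal property it is the free $E_k$-algebra on a point. So $(FC)_k\simeq\coprod_mB_m(\mathbb R^k)$ and $\Par_{k+1}(FC)\simeq(FC)_k\times(FC)_k$.
\end{prf}

Thus the automorphism groups of $3$-shapes include all products of two braid groups. Taking $m=2$ and $l=0$ gives a component $\mathbb{RP}^{k-1}$ of $P_{k+1}$. If $C$ has a single $4$-generator, whose shape lies in the component $\mathbb{RP}^2$, then $(C\times C)_4$ is the loop space of $\mathbb{RP}^2$. So computads with sets of generators are not closed under products, and spaces of generators are needed in Theorem~\ref{main}.

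\subsection{Comparison of shapes and opetopes}

A computad is \emph{many-to-one} if the target of each generator of positive dimension is a generator. This is a property, by Proposition~\ref{mono}. By (\ref{cart}), a computad that maps to a many-to-one computad is many-to-one. There is a terminal many-to-one computad $O\subset\one$, where $O_k\subset\Par_k(F_{k-1}O)$ consists of the pairs whose target is a generator. So the many-to-one computads are the presheaves on the full subcategory $\OO\subset\PP$ of the shapes lying in $O$.

We call a computad \emph{discrete} if all its spaces of generators are.

\begin{lemma}\label{discrete}
If $C$ is discrete and many-to-one, then $FC$ is a strict $n$-category.
\end{lemma}

\begin{prf}
We show by induction on $k$ that $(FC)_k$ is discrete for all such $C$. This is clear for $k=0$. For the inductive step we may take $n=k$. Put $X=FC$ and $A=F_{k-1}C$, and let $s:D_{k-1}\to D_k$ be the source inclusion. We factor $A\to X$ in two ways.

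First, define $d:\Theta_k\to\Theta_k$ by adding a new initial vertex when $k=1$, and as $\Delta\wr d$ for larger $k$. Put $X^{\downarrow}=X\circ d$. This is a Segal space: for $k=1$ it is the d\'ecalage of $X$, and for larger $k$ it is obtained by applying the previous case to the homs of $X$. Its $(k-1)$-cells are the $k$-cells $u$ of $X$, and its $k$-cells are the composable pairs $(u,b)$, going from $u$ to $b\circ_{k-1}u$. The natural maps $T\to dT\to\tau_{k-1}T$ give a factorisation
\[A\lra X^{\downarrow}\lra X.\]
The first map sends a $(k-1)$-cell to its identity. The second sends $u$ to its target and $(u,b)$ to $b$, so it is right orthogonal to $s$.

Secondly, we build discrete computads $E^0\subset E^1\subset\cdots$ over $C$, starting with $E^0=C^{\le k-1}$. Consider the pairs $(g,u)$ in which $g\in C_k$ and $u$ is a $(k-1)$-cell of $FE^r$ over the source of $g$. They form a set, by the inductive hypothesis. To obtain $E^{r+1}$, for each pair not present at an earlier stage we adjoin
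\begin{itemize}
\item a $(k-1)$-generator parallel to $u$, lying over the target of $g$, and
\item a $k$-generator from $u$ to this new generator, lying over $g$.
\end{itemize}
This makes sense because the target of $g$ is a generator. Let $E$ be the union. It is discrete and many-to-one, so $(FE)_{k-1}$ is discrete. The map $A\to FE$ is a countable composite of pushouts of coproducts of copies of $s$.

The map $FE\to X$ is right orthogonal to $s$. That is, for each $k$-cell $b$ of $X$, the lifts of $b$ are equivalent to the lifts of its source. For generators this holds by construction and (\ref{cart}). Since the map is culf, it holds for identities, and the lifts of a composite form the fibre product of the lifts of its factors. So it holds for composites, and hence for all $b$ by Lemma~\ref{cells}.

By orthogonality there is a map $\delta:FE\to X^{\downarrow}$ under $A$ and over $X$. Define $\epsilon:X_k\to(FE)_{k-1}$ by lifting a cell $b$, starting from its source in $A$, and taking the target of the lift. The same recipe for $X^{\downarrow}$ gives the identity of $X_k$, and $\delta$ is compatible with the two recipes. So $\delta\epsilon$ is the identity. Thus $X_k$ is a retract of a discrete space, and is discrete.
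\end{prf}

We use the theorem of Harnik, Makkai and Zawadowski \cite{hmz}, in the form given by Ho Thanh \cite{ht}: the category of strict many-to-one computads is equivalent, compatibly with dimension, to the category of presheaves of sets on the category of opetopes.

\begin{theorem}\label{opetopes}
$\OO$ is equivalent to the ordinary category of opetopes of dimension at most $n$. So the many-to-one computads are the presheaves of spaces on that category.
\end{theorem}

\begin{prf}
By Lemma~\ref{discrete} and induction, each $O_k$ is discrete. So the discrete many-to-one computads are the presheaves of sets on $\OO$. For such a computad the pushouts defining $FC$ lie in the full subcategory of strict $n$-categories, so they are pushouts there. By induction on dimension, the discrete many-to-one computads therefore form the category of strict many-to-one computads.

Next we show that $\OO$ has discrete mapping spaces. We claim that, for a cell $b$ of $FO$ with source $sb$, the map $[sb]\to[b]$ is a finite composite of pushouts of maps $\partial p\to y(p)$. For an identity the map is an equivalence. For a generator it attaches two generators, the target and then $b$, by (\ref{bdry}). For a composite it is a composite of pushouts of the maps for the two factors, by (\ref{rules}). This proves the claim. By induction on dimension, $[b]$ has a finite set of generators in each dimension. In particular $y(p)$ is discrete for $p\in\OO$, and so is each $\Map(y(q),y(p))$.

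So $\OO$ and the category of opetopes are ordinary categories with equivalent categories of presheaves of sets. Neither has a non-identity idempotent, so each is recovered from its presheaves as the objects $x$ for which $\mathrm{Hom}(x,-)$ preserves colimits. Hence they are equivalent.
\end{prf}

The opetopes, and so by \cite{che1} the multitopes, are thus the many-to-one part of a theory of shapes that covers every cell of a weak $n$-category.

\end{document}
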